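\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\nrm}[1]{\|#1\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\begin{center}
{\large\textbf{A short proof of Pelczar's theorem on distortion\\ and the Bourgain $\ell_1$-index}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small \textsc{Abstract}. Pelczar proved that if the $\ell_1$-block index of every block subspace of $X$ exceeds $\omega^\al$, then some subspace of $X$ is arbitrarily distortable or $\ell_1^\al$-asymptotic. We give a short proof that needs neither special convex combinations nor Ramsey theory. It also covers the strongly asymptotic and $c_0$ versions.}

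\section{Preliminaries}

A large Bourgain $\ell_1$-index \cite{b,jo} says that \emph{some} block sequences of high complexity behave like the basis of $\ell_1^k$. Asymptoticity of higher order \cite{otw} says that \emph{all} block sequences of a given complexity do. Bounds on distortion allow one to pass from the first kind of information to the second. The model for such results is the following theorem of Milman and Tomczak-Jaegermann (see also \cite{mr}), which we quote only as background.

\begin{theorem}[\cite{mt}]
An infinite dimensional Banach space without arbitrarily distortable subspaces has a subspace which is asymptotic $c_0$ or asymptotic $\ell_p$ for some $1\le p<\infty$.
\end{theorem}

Pelczar \cite{p} obtained a transfinite version for $\ell_1$, stated below as Theorem \ref{main}. Her proof, the only one we know of, constructs vectors on which the given norm and certain auxiliary norms are comparable. At the first level these are $\ell_1$-averages. At limit levels they are special convex combinations \cite{ad,otw}. These are placed on an $\ell_1$-tree by means of an index estimate of Leung and Tang \cite{lt} and the Ramsey-type dichotomy of Gasparis \cite{g}.

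We keep Pelczar's auxiliary norms and her induction on the order, but we construct no such vectors. Instead we observe that if an auxiliary norm is uniformly large on the tree, then a subsequence of the basis \emph{already} spans an $\ell_1^\al$-asymptotic space (Lemma \ref{key}). All the tools just listed then become unnecessary, and one inductive step serves for every $\al\ge1$. The strongly asymptotic statement follows from the asymptotic one without a second induction. From the literature we use only the basic properties of the Schreier families and the standard perturbation argument for block sequences.

\medskip

We now fix the notation. Subspaces are closed and infinite dimensional. Let $X$ have a basis $(e_i)$. For $x=\sum c_ie_i$ let $\supp x=\{i:c_i\ne0\}$, let $\ran x$ be the least interval containing $\supp x$, and let $Ex=\sum_{i\in E}c_ie_i$. We write $E<F$ if $\max E<\min F$, and $x<y$ if $\supp x<\supp y$. A \emph{block subspace} $Y$ is the closed span of an infinite block sequence $y_1<y_2<\dots$. We regard $(y_i)$ as the basis of $Y$, and $Y_n$ is the closed span of $(y_i)_{i\ge n}$.

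The hypotheses and conclusions of our theorems are invariant under equivalent renorming. We therefore assume throughout that the basis is \emph{bimonotone}, that is, $\nrm{Ex}\le\nrm x$ for all intervals $E$. Block sequences inherit this property.

\begin{definition}
For an equivalent norm $\abs{\cdot}$ on $X$ and a subspace $V$ put
\[
d(V,\abs\cdot)=\sup\{\abs x/\abs y:\ x,y\in V,\ \nrm x=\nrm y=1\}.
\]
The space $X$ is \emph{arbitrarily distortable} if for each $\lambda>1$ there is an equivalent norm with $d(V,\abs\cdot)\ge\lambda$ for all subspaces $V$.
\end{definition}

Every subspace contains arbitrarily small perturbations of block subspaces, so it suffices to test block subspaces $V$ (cf.\ \cite[Section 2.1]{otw}).

A \emph{tree} is a set $\ct$ of non-empty finite sequences which is closed under taking non-empty initial segments. Let $D^0(\ct)=\ct$, let $D^{\xi+1}(\ct)$ consist of the members of $D^\xi(\ct)$ having a proper extension in $D^\xi(\ct)$, and take intersections at limit ordinals. Each $D^\xi(\ct)$ is a tree. The \emph{order} $o(\ct)$ is the least $\xi$ with $D^\xi(\ct)=\emptyset$, or $\infty$ if there is none. An \emph{$\ell_1$-$K$-block tree} is a tree of normalized block sequences $(x_i)_{i=1}^k$ satisfying $\sum\abs{a_i}\le K\nrm{\sum a_ix_i}$ for all scalars $a_i$. The \emph{block index} $I_b(X)$ is the supremum of the orders of such trees in $X$, over all $K\ge1$.

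The \emph{Schreier families} $\cs_\al$, $\al<\omega_1$, are defined recursively \cite{aa}. The family $\cs_0$ consists of $\emptyset$ and the singletons. If $\al=\beta+1$, let $\cs_{\al,n}$ consist of the unions of at most $n$ successive members of $\cs_\beta$. If $\al$ is a limit ordinal, fix $\al_n\nearrow\al$ and let $\cs_{\al,n}=\cs_{\al_n}$. In both cases
\[
\cs_\al=\{\emptyset\}\cup\{F:\ F\in\cs_{\al,n}\text{ for some }n\le\min F\}.
\]
All these families contain the singletons. They are \emph{hereditary} (closed under taking subsets) and \emph{spreading}: if $\{n_1<\dots<n_k\}$ is a member and $m_i\ge n_i$, then so is $\{m_1<\dots<m_k\}$. The letter $\cf$ always denotes a family of finite subsets of $\N$ with these three properties. The non-empty members of $\cs_\al$, written in increasing order, form a tree, and $o(\cs_\al)=\omega^\al$ \cite{aa}.

Pairwise disjoint non-empty finite sets $E_1,\dots,E_k$ are \emph{$\cf$-allowable} if $\{\min E_j:j\le k\}\in\cf$. They are \emph{$\cf$-admissible} if in addition $E_1<\dots<E_k$. The same words apply to vectors through their supports.

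\begin{definition}
A space with a basis is \emph{$\ell_1^\cf$-asymptotic} with constant $C$ if $\sum\nrm{v_i}\le C\nrm{\sum v_i}$ for every $\cf$-admissible sequence $(v_i)$. It is \emph{$\ell_1^\cf$-strongly asymptotic} if this holds for every $\cf$-allowable sequence. For $\cf=\cs_\al$ we write $\ell_1^\al$.
\end{definition}

Since $\cf$ is spreading, both properties pass to block subspaces. As in \cite{p}, on an $\ell_1^\cf$-asymptotic space with constant $C$ we use the norm
\[
\abs x_\cf=\sup\Big\{\sum_j\nrm{E_jx}:\ (E_j)\text{ an $\cf$-admissible sequence of intervals}\Big\}.
\]
It satisfies
\begin{equation}\label{equiv}
\nrm x\le\abs x_\cf\le C\nrm x .
\end{equation}
For the upper bound, extend each $E_j$ but the last to the right until it is adjacent to $E_{j+1}$. This does not decrease $\nrm{E_jx}$. The non-zero vectors $E_jx$ are then $\cf$-admissible, and their sum has norm at most $\nrm x$.

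\section{Main result}

\begin{theorem}[{\cite[Theorem 2.1]{p}}]\label{main}
Let $\al<\omega_1$, and let $X$ be a Banach space with a basis such that $I_b(Y)>\omega^\al$ for all block subspaces $Y$. If no block subspace of $X$ is arbitrarily distortable, then $X$ has an $\ell_1^\al$-asymptotic block subspace. If $X$ is also $\ell_1^1$-strongly asymptotic, then this subspace is $\ell_1^\al$-strongly asymptotic.
\end{theorem}

The idea is to attach to an admissible sequence $(v_i)$ a sequence $(x_i)$ from the tree with $x_i$ lying to the left of $v_i$, and to compare $\sum v_i$ with $\sum\nrm{v_i}x_i$. To do so we first index a part of the tree by $\cs_\al$.

An \emph{$\al$-system} is a family of vectors $x_F$, $\emptyset\ne F\in\cs_\al$, such that for each $F=\{n_1<\dots<n_k\}\in\cs_\al$ the sequence
\[
(x_{\{n_1\}},\,x_{\{n_1,n_2\}},\,\dots,\,x_F)
\]
is a normalized block sequence. We call this sequence the \emph{branch} of $F$. The first lemma is the usual comparison of trees by their ranks (cf.\ \cite[Section 2.E]{k}).

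\begin{lemma}\label{tree}
Let $1\le\al<\omega_1$ and $p\in\N$. Let $\ct$ be a tree of normalized block sequences in $Z$ with $o(\ct)\ge\omega^\al$. Then $Z_p$ contains an $\al$-system whose branches are final segments of members of $\ct$.
\end{lemma}

\begin{proof}
For $\emptyset\ne F\in\cs_\al$ let $r(F)<\omega^\al$ be the largest $\xi$ with $F\in D^\xi(\cs_\al)$. We choose $t_F\in D^{r(F)}(\ct)$ of length $p+\# F$, by recursion on $\#F$.

If $F$ is a singleton, then $r(F)+p<\omega^\al$. So $D^{r(F)+p}(\ct)$ contains a sequence of length one, and extending it $p$ times gives $t_F$. If $G=F\cup\{n\}\in\cs_\al$ with $n>\max F$, then $r(G)<r(F)$. So $t_F$ can be extended by one term to some $t_G\in D^{r(G)}(\ct)$.

Let $x_F$ be the last term of $t_F$. It lies in $Z_p$, since it is preceded by at least $p$ blocks.
\end{proof}

\begin{lemma}\label{key}
Let $U$, with basis $(e_n)$, be $\ell_1^\cf$-asymptotic with constant $C$. Suppose that $U$ contains an $\al$-system in which every branch $(x_i)$ satisfies
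\[
\Big|\sum a_ix_i\Big|_\cf\ge2\sum a_i\qquad\text{for all }a_i\ge0.
\]
Then a subsequence of $(e_n)$ spans an $\ell_1^\al$-asymptotic space with constant $C^2$.
\end{lemma}

\begin{proof}
Only finitely many sets $F$ have a given maximum. So we can choose $m_1<m_2<\dots$ with $\max\supp x_F\le m_{\max F}$ for all $F$.

Let $v_1<\dots<v_k$ be $\cs_\al$-admissible with respect to the basic sequence $(e_{m_n})$, and put $v=\sum v_i$. Taking supports with respect to $(e_n)$, we have $\min\supp v_i=m_{n_i}$, where $F=\{n_1<\dots<n_k\}\in\cs_\al$. The branch $(x_i)_{i=1}^k$ of $F$ then satisfies
\begin{equation}\label{left}
\max\supp x_i\le\min\supp v_i\qquad(i\le k).
\end{equation}

Fix $\cf$-admissible intervals $(E_j)$, and let $I$ be the set of those $i$ for which $\ran x_i$ meets at least two of them. For $i\in I$ the interval $\ran x_i$ contains one of the points $\min E_j$. Since $\cf$ is hereditary and spreading, \eqref{left} shows that
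\begin{equation}\label{adm}
(\ran v_i)_{i\in I}\text{ is $\cf$-admissible (or empty).}
\end{equation}
Put $a_i=\nrm{v_i}$ and $x=\sum a_ix_i$. By \eqref{adm} and \eqref{equiv}, $\sum_{i\in I}a_i\le\abs v_\cf\le C\nrm v$. The sum $\sum_j\nrm{E_jx_i}$ is at most $1$ for $i\notin I$ and at most $C$ for $i\in I$. Hence
\[
\sum_j\nrm{E_jx}\le\sum_{i\notin I}a_i+C\sum_{i\in I}a_i\le\sum_{i=1}^ka_i+C^2\nrm v.
\]
Taking the supremum over $(E_j)$ gives
\[
2\sum a_i\le\abs x_\cf\le\sum a_i+C^2\nrm v,
\]
that is, $\sum\nrm{v_i}\le C^2\nrm v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove the first assertion by induction on $\al$. Every space with a basis is $\ell_1^0$-asymptotic, so let $\al\ge1$ and write $\cf_n=\cs_{\al,n}$.

By the inductive hypothesis, for each $n$ every block subspace of $X$ has an $\ell_1^{\cf_n}$-asymptotic block subspace. For limit $\al$ this is immediate. For $\al=\beta+1$, note that an $\ell_1^\beta$-asymptotic space with constant $C$ is $\ell_1^{\cf_n}$-asymptotic with constant $nC$, by bimonotonicity.

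\medskip\noindent\textsc{Choice of a subspace.}
Choose block subspaces
\[
X\supset U^1\supset Y^1\supset U^2\supset Y^2\supset\cdots
\]
as follows. Take $U^n$ to be $\ell_1^{\cf_n}$-asymptotic, and let $\abs\cdot_n$ be the norm $\abs\cdot_{\cf_n}$ on $U^n$, formed with respect to the basis of $U^n$. Then take $Y^n$ so that
\[
d_n:=d(Y^n,\abs\cdot_n)\le2\,d(V,\abs\cdot_n)\quad\text{for all block subspaces $V$ of $U^n$.}
\]
Let $z_n$ be the $n$-th basis vector of $Y^n$, and let $Z$ be spanned by the block sequence $(z_n)$. Then $Z_n$ is a block subspace of $Y^n$. For $i\ge n$, the support of $z_i$ with respect to the basis of $U^n$ starts at $i$ or later.

Extend $\abs\cdot_n$ from the finite codimensional subspace $Z_n$ to an equivalent norm on $Z$. Every block subspace $V$ of $Z$ has $V_n\subset Z_n$, so the extension satisfies $d(V,\abs\cdot_n)\ge d_n/2$. As $Z$ is not arbitrarily distortable, $D:=\sup_nd_n$ is finite. Thus there are $\theta_n>0$ with
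\begin{equation}\label{stab}
\theta_n\nrm z\le\abs z_n\le D\theta_n\nrm z\qquad(z\in Z_n,\ n\in\N).
\end{equation}

\medskip\noindent\textsc{The two cases.}
Since $I_b(Z)>\omega^\al$, for some $K$ there is an $\ell_1$-$K$-block tree in $Z$ of order greater than $\omega^\al$.

Suppose that $\theta_n\ge2K$ for some $n$. Lemma \ref{tree} gives an $\al$-system in $Z_n\subset U^n$ whose branches satisfy
\[
\Big|\sum a_ix_i\Big|_n\ge2K\Big\|\sum a_ix_i\Big\|\ge2\sum a_i\qquad(a_i\ge0).
\]
By Lemma \ref{key}, $U^n$ has an $\ell_1^\al$-asymptotic block subspace.

Suppose instead that $\theta_n<2K$ for all $n$. Let $(v_i)$ be $\cs_\al$-admissible in $Z$. By the definition of $\cs_\al$, for some $n$ it lies in $Z_n$ and is $\cf_n$-admissible with respect to $(z_i)$. Since $\cf_n$ is spreading, it is also $\cf_n$-admissible in $U^n$. So by \eqref{stab},
\[
\sum\nrm{v_i}\le\Big|\sum v_i\Big|_n\le2KD\Big\|\sum v_i\Big\|,
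\]
and $Z$ is $\ell_1^\al$-asymptotic. This completes the induction.

\medskip\noindent\textsc{Strong asymptoticity.}
Let $W$ be $\ell_1^\al$-asymptotic with constant $C$ and $\ell_1^1$-strongly asymptotic with constant $C_1$. Let $u_1,\dots,u_k$ be $\cs_\al$-allowable in $W$, numbered so that $n_i=\min\supp u_i$ increases, and put $u=\sum u_i$. Let $E_j=[n_j,n_{j+1})$, where $n_{k+1}>\max\supp u$.

The vectors $E_ju$ are $\cs_\al$-admissible, because $\min\supp E_ju=n_j$. Moreover, $E_ju=\sum_{i\le j}E_ju_i$ is a sum of at most $j\le n_j$ disjointly supported vectors, all supported in $[n_j,\infty)$. Its non-zero summands are therefore $\cs_1$-allowable. Hence
\[
\sum_i\nrm{u_i}\le\sum_j\sum_i\nrm{E_ju_i}\le C_1\sum_j\nrm{E_ju}\le C_1C\nrm u.
\]
So $W$ is $\ell_1^\al$-strongly asymptotic, which gives the second assertion.
\end{proof}

\begin{remark}
Several ingredients above come from earlier work.
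\begin{enumerate}
\item[(i)] The stabilization \eqref{stab} and the estimate in the second case follow \cite{p}, and for $\al=1$ the idea goes back to \cite{mr}. Our choice of $Y^n$ builds in Tomczak-Jaegermann's reduction to spaces of bounded distortion \cite{t}.
\item[(ii)] Separating the blocks that meet two of the intervals $E_j$ is the usual way of estimating $\ell_1$-averages \cite{s,otw}. Comparing the vectors of a tree with integers beyond their supports is done in \cite{lt,klmt,p}.
\item[(iii)] The departure from \cite{p} is Lemma \ref{key}. In \cite{p} special convex combinations serve to bound the numbers $\theta_n$. Here no such bound has to be proved. The coefficients $a_i$ are read off from the sequence $(v_i)$ being tested, and a large $\theta_n$ yields the conclusion directly.
\end{enumerate}
\end{remark}

\section{The $c_0$ case}

Define $c_0$-$K$-block trees by the inequality $\nrm{\sum a_ix_i}\le K\max\abs{a_i}$, and let $J_b$ be the resulting index. Define $c_0^\cf$-asymptotic and $c_0^\cf$-strongly asymptotic spaces by the inequality $\nrm{\sum v_i}\le C\max\nrm{v_i}$. The same method gives Pelczar's companion result.

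\begin{theorem}[{\cite[Theorem 3.1]{p}}]\label{dual}
Theorem \ref{main} holds with $J_b$ and $c_0$ in place of $I_b$ and $\ell_1$.
\end{theorem}

Let $U$ be $c_0^\cf$-asymptotic with constant $C$. For $\phi\in U^*$ let $\phi E$ be the functional $x\mapsto\phi(Ex)$. Following \cite{p}, in this section we put
\[
\abs\phi_\cf^*=\sup\sum_j\nrm{\phi E_j},\qquad
\abs x_\cf=\sup\{\abs{\phi(x)}:\ \abs\phi^*_\cf\le1\},
\]
where the first supremum is over $\cf$-admissible intervals $(E_j)$. Evaluating $\phi$ on a sum of unit vectors in the spaces $E_jU$ that norm the $\phi E_j$, we get $\abs\phi^*_\cf\le C\nrm\phi$. Also $\nrm\phi\le\abs\phi^*_\cf$, so $\abs\cdot_\cf$ is an equivalent norm. By its definition,
\begin{equation}\label{max}
\Big|\sum v_i\Big|_\cf\le\max\nrm{v_i}\qquad\text{for $\cf$-admissible }(v_i).
\end{equation}

\begin{lemma}\label{keydual}
Suppose that $U$ contains an $\al$-system in which every branch satisfies $\abs{\sum x_i}_\cf\le1/2$. Then a subsequence of the basis of $U$ spans a $c_0^\al$-asymptotic space with constant $C^2$.
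\end{lemma}

\begin{proof}
Take $(m_n)$, $(v_i)$, $v$ and $(x_i)$ as in the proof of Lemma \ref{key}, with $\max\nrm{v_i}=1$. Choose functionals $\psi$ and $\phi_i$ of norm one such that $\psi(v)=\nrm v$, $\phi_i(x_i)=1$, and $\phi_i$ is supported in $\ran x_i$. Put $a_i=\abs{\psi(v_i)}$ and $\phi=\sum a_i\phi_i$.

Given $\cf$-admissible intervals $(E_j)$, define $I$ as before. By \eqref{adm}, $\sum_{i\in I}a_i\le\abs\psi_\cf^*\le C$. Hence
\[
\sum_j\nrm{\phi E_j}\le\sum_{i\notin I}a_i+C\sum_{i\in I}a_i\le\sum a_i+C^2.
\]
It follows that
\[
\sum a_i=\phi\Big(\sum x_i\Big)\le\tfrac12\abs\phi^*_\cf\le\tfrac12\Big(\sum a_i+C^2\Big),
\]
and so $\nrm v\le\sum a_i\le C^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Argue by induction as before. By the triangle inequality, a $c_0^\beta$-asymptotic space is $c_0^\cf$-asymptotic for $\cf=\cs_{\beta+1,n}$. The choice of $Z$ and the proof of \eqref{stab} thus apply unchanged to the new norms. Take a $c_0$-$K$-block tree in $Z$ of order greater than $\omega^\al$.

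If $D\theta_n\le1/(2K)$ for some $n$, then Lemma \ref{tree} gives an $\al$-system in $Z_n$ with $\abs{\sum x_i}_n\le D\theta_nK\le1/2$ on every branch, and Lemma \ref{keydual} applies in $U^n$. Otherwise, every $\cs_\al$-admissible $(v_i)$ in $Z$ lies in some $Z_n$ and is $\cf_n$-admissible in $U^n$. Then \eqref{stab} and \eqref{max} give
\[
\Big\|\sum v_i\Big\|\le2KD\Big|\sum v_i\Big|_n\le2KD\max\nrm{v_i},
\]
so $Z$ is $c_0^\al$-asymptotic.

For the strongly asymptotic statement, take $u_i$, $u$ and $E_j$ as in the $\ell_1$ case. Then
\[
\nrm u\le C\max_j\nrm{E_ju}\le CC_1\max_{i,j}\nrm{E_ju_i}\le CC_1\max_i\nrm{u_i}.\qedhere
\]
\end{proof}

\end{document}
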